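\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Not}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}

\title{The Rains--Vazirani conjecture for all twisted conjugacy classes of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be an automorphism, of any order, of a Coxeter system $(W,S)$. We classify the $\theta$-twisted conjugacy classes that have no nontrivial length preserving cyclic shift. Each of them is parabolically induced from a class of twisted involutions. We deduce that every quasiparabolic twisted conjugacy class admits a bar operator, as conjectured by Rains and Vazirani.
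\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with length function $l$, and let $\HH$ be its Iwahori--Hecke algebra. Let $\theta\in\Aut(W,S)$. We put no restriction on the rank of $W$ or on the order of $\theta$. The group $W$ acts by conjugation on the coset $W\theta\subset W\rtimes\Aut(W,S)$, and its orbits are called \emph{twisted conjugacy classes}. We set $l(w\theta)=l(w)$.

A basic problem about Hecke algebras is to decide which permutation representations of $W$ deform to $\HH$-modules with a Kazhdan--Lusztig basis. Rains and Vazirani \cite{RV} introduced \emph{quasiparabolic} $W$-sets, on which the Iwahori--Matsumoto formulas define two $\HH$-modules. They conjectured that these modules have a bar operator whenever the set is bounded below (\cite[Conjecture 8.4]{RV}, in the equivalent form given in \cite{Mar}).

The motivating examples are twisted conjugacy classes, with the height function $l/2$. Marberg \cite{Mar} proved the conjecture for classes of twisted involutions. He also found quasiparabolic classes that do not consist of twisted involutions, and to these his theorem does not apply. In this paper we determine all such classes in terms of involution classes, and we prove the conjecture for every twisted conjugacy class of every Coxeter group.

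\subsection{Main results}

Our first result is proved in Section \ref{s:bar}.

\begin{theorem}\label{t:bar}
Every twisted conjugacy class that is quasiparabolic for the height function $l/2$ admits a bar operator.
\end{theorem}

It follows from a structure theorem, for which a much weaker hypothesis suffices.

\begin{defn}
A class $\K\subset W\theta$ is \emph{rigid} if for all $x\in\K$ and $s\in S$, the equality $l(sxs)=l(x)$ implies $sxs=x$.
\end{defn}

Quasiparabolic classes are rigid. So are all classes of twisted involutions, when $\theta^2=1$. To describe the other rigid classes we need some notation.

\begin{Not}\label{n:main}
Let $K=\{s\in S\mid\theta^2(s)=s\}$. Let $W_K$ be the subgroup generated by $K$, and let $W^K$ be the set of shortest representatives of $W/W_K$. An \emph{involution class} is a $W_K$-conjugacy class $\C\subset W_K\theta$ whose elements $w\theta$ satisfy $\theta(w)=w^{-1}$. An element $x\in\C$ is \emph{$W_K$-minimal} if $l(txt)\ge l(x)$ for all $t\in K$. For $J\subset S$ with $W_J$ finite, $w_J$ is the longest element of $W_J$.

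Let $\alpha_s$ be the simple roots, with $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. We call an involution class $\C$ \emph{separated} if
\begin{equation}\label{e:sep}
B(\alpha_s,x\alpha_s)\le-1\qquad\text{for all }x\in\C\text{ and }s\in S\setminus K.
\end{equation}
\end{Not}

\begin{theorem}\label{t:main}
Sending $\C$ to the $W$-class $\K$ that contains it is a bijection from the separated involution classes to the rigid classes in $W\theta$. For such a pair, the map
$$W^K\times\C\to\K,\qquad (d,x)\mapsto dxd^{-1}$$
is a bijection, and $l(dxd^{-1})=2l(d)+l(x)$. The class $\K$ is quasiparabolic for $W$ if and only if $\C$ is quasiparabolic for $W_K$.
\end{theorem}

The proof is given in Section \ref{s:class}. Condition \eqref{e:sep} can be read from the Coxeter graph. The $W_K$-minimal elements of $\C$ have the form $w_J\theta$, and it is enough to test these (see Proposition \ref{p:local}). The test is
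$$B(\alpha_s,w_J\alpha_{\theta(s)})\le-1\qquad\text{whenever }\theta^2(s)\ne s.$$

For finite and affine groups the test always fails if $K\neq S$. In these groups rigidity therefore characterizes involutions.

\begin{cor}\label{c:affine}
Assume that each irreducible factor of $W$ is finite or affine. A class in $W\theta$ is rigid if and only if $\theta^2=1$ and the class consists of twisted involutions.
\end{cor}

In contrast, there are simply laced groups with quasiparabolic classes for automorphisms of every finite order (see Section \ref{s:ex}).

\begin{Remark}
We do not prove the Rains--Vazirani conjecture for quasiparabolic sets other than twisted conjugacy classes. Also, Theorem \ref{t:main} reduces the question of which classes are quasiparabolic to the case of twisted involutions. We add nothing to that case.
\end{Remark}

\subsection{Methods of proof}

Regard $x\in W\theta$ as an isometry of the Coxeter complex. The lengths of the conjugates of $x$ are the distances from a chamber to its image under $x$, and we compute them by counting walls.

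A shortest element $x$ of a rigid class preserves the residue of $W_K$. As a chamber moves away from this residue, its displacement grows by $2$ at each step, until it has crossed both a wall $\beta$ and the wall $x\beta$. The problem is to decide whether this ever happens.

If \eqref{e:sep} fails at $s$, we make it happen inside the parabolic subgroup generated by $K$, $s$ and $\theta(s)$. This subgroup cannot contain three consecutive walls of the $x$-orbit of $\beta$. As a result we obtain a conjugate of $x$ with a one-sided descent, which contradicts rigidity.

If \eqref{e:sep} holds, we show that every $W$-translate of $\beta+x\beta$ is a nonnegative combination of simple roots. This property is preserved by nonnegative linear combinations of the roots $\beta$. It is therefore enough to check it for the walls that bound the residue, and there it follows from \eqref{e:sep}.

\subsection{Structure of the paper}

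Section \ref{s:pre} recalls the facts we need about roots and quasiparabolic sets. Section \ref{s:min} describes minimal elements. Section \ref{s:key} contains the length formula and two lemmas on roots. In Section \ref{s:class} we prove Theorem \ref{t:main} and Corollary \ref{c:affine}, and in Section \ref{s:bar} we prove Theorem \ref{t:bar}. Section \ref{s:ex} gives examples.

\subsection{Related works}

Bar operators were constructed by Deodhar \cite{Deo} for the sets $W/W_J$, and by Lusztig and Vogan \cite{LV} and Lusztig \cite{Lus} for the module spanned by all twisted involutions. Lu \cite{Lu} proved the Rains--Vazirani conjecture for the finite classical groups; see also \cite{Zha}.

The closest work is \cite{Mar}, whose theorem on twisted involutions we use. Marberg also showed that a quasiparabolic class consists of twisted involutions if $\theta=1$ or if $W$ is finite. These statements are special cases of Theorem \ref{t:main} and Corollary \ref{c:affine}. For quasiparabolic classes, the description of the minimal element in Lemma \ref{l:min} is due to him.

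Cyclic shifts go back to Geck and Pfeiffer \cite{GP}. Comparing the displacements of adjacent chambers is a standard technique. It is used for conjugacy classes in \cite{HN}, and for involutions of affine buildings in \cite{Sht}. The first part of Lemma \ref{l:two} is an elementary property of the imaginary cone \cite{Dy}. The passage of a bar operator to an induced module is as in \cite{HY}.

\section{Notations and Preliminaries}\label{s:pre}

\subsection{Roots}

Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$. The group $W\rtimes\Aut(W,S)$ acts on $V$ preserving $B$, with $\theta\alpha_s=\alpha_{\theta(s)}$. Let $V^+$ be the cone of nonnegative combinations of simple roots, let $\Phi$ be the set of roots, and let $\Phi^+=\Phi\cap V^+$. The reflection in a root $\beta$ is denoted by $r_\beta$. For $L\subset S$, let $V_L$ be the span of $\{\alpha_s\}_{s\in L}$, and let $\Phi_L=\Phi\cap V_L$ be the root system of $W_L$.

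For $x\in W\rtimes\Aut(W,S)$ put $\Inv(x)=\{\beta\in\Phi^+\mid x\beta<0\}$. We use the following standard facts (see \cite[Chapters 2 and 4]{BB}).

\begin{prop}\label{p:std}
\begin{enumerate}
\item We have $l(x)=|\Inv(x)|$. A positive root $\beta$ lies in $\Inv(x)$ if and only if $l(xr_\beta)<l(x)$. If $g\in W_L$ then $\Inv(g)\subset\Phi_L$.
\item Let $J=\{s\in S\mid l(sx)<l(x)\}$. Then $W_J$ is finite, and $x=w_Jx'$ with $x'^{-1}\alpha_s>0$ for all $s\in J$.
\item If $\beta,\gamma\in\Phi$ and $|B(\beta,\gamma)|<1$, then $\langle r_\beta,r_\gamma\rangle$ is finite.
\item If $\beta\in\Phi^+$ is not simple, there is $t\in S$ with $B(\beta,\alpha_t)>0$. For such $t$, the root $t\beta$ is positive and has smaller depth than $\beta$.
\item If $d\in W^L$ and $s\in S$, then either $sd\in W^L$ or $sd=dt$ for some $t\in L$. The first case holds whenever $l(sd)<l(d)$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{l:shift}
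Let $x\in W\theta$ and $t\in S$.
\begin{enumerate}
\item If $x\alpha_t$ and $x^{-1}\alpha_t$ have opposite signs, then $l(txt)=l(x)$ and $txt\ne x$.
\item If they have the same sign, then $txt=x$ or $l(txt)=l(x)\pm2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\{l(tx),l(xt)\}=\{l(x)-1,l(x)+1\}$. Thus $tx\neq xt$, and $l(txt)$ differs by $1$ from both of these numbers.

In the second case, if $x\alpha_t=\pm\alpha_t$ then $x$ commutes with $t$. Otherwise $tx\alpha_t$ has the sign of $x\alpha_t$, so $l(txt)-l(tx)=l(xt)-l(x)=l(tx)-l(x)$.
\end{proof}

The set $K$ is $\theta$-stable, and $\theta^2$ acts trivially on $W_K$ and on $V_K$. The elements of involution classes are exactly the $x\in W_K\theta$ with $x^2=\theta^2$. For such $x$ and for $t\in K$ we have $x\alpha_t=x^{-1}\alpha_t$. Lemma \ref{l:shift} gives the following.

\begin{cor}\label{c:invrigid}
Every involution class is rigid as a twisted conjugacy class of $W_K$.
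\end{cor}

\subsection{Quasiparabolic sets and bar operators}

\begin{defn}[\cite{RV}]
Let $X$ be a $W$-set with a function $\hgt:X\to\mathbb{Q}$ such that $|\hgt(sx)-\hgt(x)|\in\{0,1\}$ for all $s\in S$ and $x\in X$. It is \emph{quasiparabolic} if the following hold for all $x\in X$, all $s\in S$ and all reflections $r$:
\begin{enumerate}
\item If $\hgt(rx)=\hgt(x)$, then $rx=x$.
\item If $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$, then $rx=sx$.
\end{enumerate}
An element $x$ is \emph{$W$-minimal} if $\hgt(sx)\ge\hgt(x)$ for all $s\in S$.
\end{defn}

By the first axiom, a quasiparabolic class is rigid. Both axioms pass to the orbits of a standard parabolic subgroup. In the other direction we have the following.

\begin{theorem}[{\cite[Section 3]{RV}}]\label{t:ind}
Let $L\subset S$ and let $X$ be a quasiparabolic $W_L$-set. The induced $W$-set $W\times_{W_L}X\cong W^L\times X$ is quasiparabolic for the height function $(d,x)\mapsto l(d)+\hgt(x)$.
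\end{theorem}

The algebra $\HH$ has a $\Z[v,v^{-1}]$-basis $\{H_w\}_{w\in W}$, with $(H_s-v)(H_s+v^{-1})=0$. Its bar involution is the ring automorphism with $\overline v=v^{-1}$ and $\overline{H_s}=H_s^{-1}$.

Let $X$ be quasiparabolic and let $u\in\{v,-v^{-1}\}$. By \cite[Theorem 7.1]{RV}, the free $\Z[v,v^{-1}]$-module $\M_u(X)$ with basis $\{m_x\}_{x\in X}$ is an $\HH$-module, with
$$H_sm_x=\begin{cases}
m_{sx}&\text{if }\hgt(sx)>\hgt(x),\\
m_{sx}+(v-v^{-1})m_x&\text{if }\hgt(sx)<\hgt(x),\\
u\,m_x&\text{if }sx=x.
\end{cases}$$

\begin{defn}
A \emph{bar operator} on $\M_u(X)$ is an additive map $m\mapsto\overline m$ such that $\overline{hm}=\overline h\,\overline m$ for all $h\in\HH$, and $\overline{m_x}=m_x$ for every $W$-minimal $x$. We say that $X$ \emph{admits a bar operator} if one exists for both values of $u$.
\end{defn}

\begin{theorem}[{\cite[Section 4]{Mar}}]\label{t:marberg}
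Suppose that $\theta^2=1$. Every class of twisted involutions in $W\theta$ that is quasiparabolic for $l/2$ admits a bar operator.
\end{theorem}

\section{Minimal elements}\label{s:min}

We first show that every rigid class contains an involution class.

\begin{lemma}\label{l:min}
Let $\K\subset W\theta$ be rigid, and let $x\in\K$ satisfy $l(sxs)\ge l(x)$ for all $s\in S$. Then $x=w_J\theta$ for a $\theta$-stable set $J\subset K$, and $x^2=\theta^2$.
\end{lemma}

\begin{proof}
Write $x=w_Jx'$ as in Proposition \ref{p:std}(2). For $s\in J$ we have $l(sxs)\le l(x)$. So equality holds, and $sxs=x$ by rigidity. Thus $x\alpha_s=\pm\alpha_s$, and the sign is negative because $x^{-1}\alpha_s<0$. Hence $x$ acts as $-1$ on $V_J$, and $x'V_J=V_J$.

Suppose that $l(x')>0$, and choose $t\in S$ with $x'^{-1}\alpha_t<0$. Then $t\notin J$, so $x'^{-1}\alpha_t\notin V_J$. This root therefore has a negative coefficient at some simple root outside $J$. Since $w_J\alpha_t\in\alpha_t+V_J$, we have
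$$x^{-1}\alpha_t=x'^{-1}w_J\alpha_t\in x'^{-1}\alpha_t+V_J.$$
So $x^{-1}\alpha_t<0$. This means that $t\in J$, a contradiction.

We conclude that $x'=\theta$ and $\theta(J)=J$. Then $\theta$ commutes with $w_J$, and $x^2=\theta^2$. As $x^2$ is trivial on $V_J$, we get $J\subset K$.
\end{proof}

\begin{prop}\label{p:local}
Let $\C$ be an involution class. Its $W_K$-minimal elements have the form $w_J\theta$ with $J\subset K$. If the inequality in \eqref{e:sep} holds for these elements, then $\C$ is separated.
\end{prop}

\begin{proof}
The first claim follows from Corollary \ref{c:invrigid} and from Lemma \ref{l:min} applied to $W_K$.

Fix $s\notin K$, and put $f(y)=B(\alpha_s,y\alpha_s)$ for $y\in W_K\theta$. For $t\in K$ we have $t\alpha_s=\alpha_s+c\alpha_t$ with $c\ge0$, and so
$$f(yt)=f(y)+cB(\alpha_s,y\alpha_t),\qquad f(ty)=f(y)+cB(\alpha_s,y^{-1}\alpha_t).$$
The form $B(\alpha_s,\cdot)$ is nonpositive on the positive roots of $\Phi_K$. Hence $f(yt)\le f(y)$ if $l(yt)>l(y)$, and $f(ty)\le f(y)$ if $l(ty)>l(y)$. Every element of $\C$ is obtained from a $W_K$-minimal one by conjugations $y\mapsto tyt$ that raise the length by $2$. These do not increase $f$.
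\end{proof}

\section{The Key Computation}\label{s:key}

Let $U=\Phi^+\setminus\Phi_K$. For $\beta\in U$, let $\sigma(\beta)$ be the nonempty set of $s\in S\setminus K$ such that $\alpha_s$ occurs in $\beta$. Elements of $W_K$ do not change the coefficients of these simple roots. Therefore, for $x\in W_K\theta$,
\begin{equation}\label{e:supp}
x\Phi_K=\Phi_K,\qquad xU=U,\qquad \sigma(x\beta)=\theta(\sigma(\beta)).
\end{equation}

\begin{prop}\label{p:length}
For $x\in W_K\theta$ and $d\in W^K$ we have $\Inv(d)\subset U$ and
$$l(dxd^{-1})=l(x)+2l(d)-2\,\#\{\beta\in\Inv(d)\mid x\beta\in\Inv(d)\}.$$
\end{prop}

\begin{proof}
Since $d\in W^K$, it preserves the signs of the roots in $\Phi_K$. This gives the first claim.

The length of $dxd^{-1}$ is the number of pairs $\pm\gamma$ of roots whose sign it changes. Writing $\gamma=d\beta$, this is the number of $\beta\in\Phi^+$ such that $d\beta$ and $dx\beta$ have opposite signs.

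For $\beta\in\Phi_K$ the condition says that $x\beta<0$. There are $l(x)$ such roots, because $xU=U$. For $\beta\in U$ both $\beta$ and $x\beta$ are positive, and the condition says that $\beta$ lies in exactly one of $\Inv(d)$ and $x^{-1}\Inv(d)$. These are subsets of $U$ of size $l(d)$, and the formula follows.
\end{proof}

The next two lemmas control the last term.

\begin{lemma}\label{l:two}
Let $\beta,\gamma\in\Phi^+$.
\begin{enumerate}
\item If $B(\beta,\gamma)\le-1$, then $w(\beta+\gamma)\in V^+$ for all $w\in W$.
\item If $B(\beta,\gamma)>-1$, then $\beta,\gamma\in\Inv(g)$ for some $g\in\langle r_\beta,r_\gamma\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=-2B(\beta,\gamma)$, so that $r_\beta\gamma=\gamma+c\beta$ and $r_\gamma\beta=\beta+c\gamma$.

Suppose that $c\ge2$. The sequence defined by $a_0=0$, $a_1=1$ and $a_{n+2}=ca_{n+1}-a_n$ is strictly increasing. Put
$$\beta_n=a_{n+1}\beta+a_n\gamma,\qquad \gamma_n=a_n\beta+a_{n+1}\gamma.$$
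Then $\beta_{n+1}=r_\beta\gamma_n$ and $\gamma_{n+1}=r_\gamma\beta_n$. So $(\beta_n)$ and $(\gamma_n)$ are sequences of distinct positive roots. As $\Inv(w)$ is finite, $w\beta_n$ and $w\gamma_n$ are positive for large $n$. Their sum is $(a_n+a_{n+1})\,w(\beta+\gamma)$, which proves (1).

If $|c|<2$, the group $\langle r_\beta,r_\gamma\rangle$ is finite. An element $g$ of this group with $l(g)$ maximal has the required property, by Proposition \ref{p:std}(1). If $c\le-2$, then $r_\beta\gamma+r_\gamma\beta=(1+c)(\beta+\gamma)$ is not in $V^+$. So one of the two roots on the left is negative, and we take $g=r_\beta$ or $g=r_\gamma$.
\end{proof}

\begin{lemma}\label{l:cone}
Every $\beta\in U$ is a nonnegative linear combination of roots $k\alpha_s$ with $k\in W_K$ and $s\in S\setminus K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the cone of such combinations. It is $W_K$-stable. We use induction on the depth of $\beta$, the case of a simple root being clear. If $\beta$ is not simple, choose $t$ as in Proposition \ref{p:std}(4) and put $\beta'=t\beta$. Then
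$$\beta=\beta'+c\alpha_t,\qquad c=-2B(\beta',\alpha_t)>0.$$

If $t\in K$, then $\beta'\in U$ and $\beta=t\beta'\in\Gamma$. If $t\notin K$ and $\beta'\in U$, then both summands lie in $\Gamma$.

It remains to treat the case $t\notin K$ and $\beta'\in\Phi_K$. Then $\delta=r_{\beta'}\alpha_t=\alpha_t+c\beta'$ lies in $\Gamma$. The root $t\delta=(c^2-1)\alpha_t+c\beta'$ cannot have coefficients of both signs, so $c\ge1$. Therefore
$$\beta=c^{-1}\delta+(c-c^{-1})\alpha_t\in\Gamma.\qedhere$$
\end{proof}

\section{Classification of rigid classes}\label{s:class}

We begin with the necessity of \eqref{e:sep}.

\begin{prop}\label{p:nec}
An involution class that is contained in a rigid class is separated.
\end{prop}

\begin{proof}
Let $\C\subset\K$ with $\K$ rigid. Suppose that $B(\alpha_s,x\alpha_s)>-1$ for some $x\in\C$ and $s\notin K$. Put $L=K\cup\{s,\theta(s)\}$. Since $\theta^2(s)\ne s$ and $K$ is $\theta$-stable,
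\begin{equation}\label{e:out}
\theta(s)\ne s,\qquad \theta^{-1}(s)\notin L,\qquad\theta^2(s)\notin L.
\end{equation}

The roots $\alpha_s$ and $x\alpha_s$ lie in $U\cap\Phi_L$. By Lemma \ref{l:two}(2), there are $g\in W_L$ and $\beta\in U$ such that $\beta,x\beta\in\Inv(g)$. Choose such a pair $(g,\beta)$ with $l(g)$ minimal.

As $\Inv(g)\subset\Phi_L$, both $\sigma(\beta)$ and $\theta(\sigma(\beta))$ are contained in $\{s,\theta(s)\}$. By \eqref{e:out} this forces $\sigma(\beta)=\{s\}$. It now follows from \eqref{e:supp} and \eqref{e:out} that $x\beta\ne\beta$, and that $x^{-1}\beta$ and $x^2\beta$ are positive roots outside $\Phi_L$. In particular they are not in $\Inv(g)$.

Write $g=tg'$ with $t\in L$ and $l(g')=l(g)-1$. Then $\Inv(g)=\Inv(g')\sqcup\{\gamma\}$, where $\gamma=g'^{-1}\alpha_t$. By minimality, $\gamma$ is $\beta$ or $x\beta$. In both cases exactly one of the positive roots $x\gamma$ and $x^{-1}\gamma$ lies in $\Inv(g')$.

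Put $y=g'xg'^{-1}\in\K$. The roots
$$y\alpha_t=g'x\gamma,\qquad y^{-1}\alpha_t=g'x^{-1}\gamma$$
have opposite signs. By Lemma \ref{l:shift}(1), this contradicts the rigidity of $\K$.
\end{proof}

We turn to the converse.

\begin{prop}\label{p:suf}
Let $\C$ be a separated involution class, and let $\K$ be the $W$-class containing it. Then:
\begin{enumerate}
\item $l(dxd^{-1})=2l(d)+l(x)$ for all $d\in W^K$ and $x\in\C$.
\item The natural map $W\times_{W_K}\C\to\K$ is a bijection.
\item $\K$ is rigid.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\beta=k\alpha_s$ with $k\in W_K$ and $s\notin K$. The roots $\beta$ and $x\beta$ are positive, and
$$B(\beta,x\beta)=B(\alpha_s,k^{-1}xk\,\alpha_s)\le-1.$$
By Lemma \ref{l:two}(1), $d(\beta+x\beta)\in V^+$. The map $\beta\mapsto d(\beta+x\beta)$ is linear, so by Lemma \ref{l:cone} it sends all of $U$ into $V^+$. Hence there is no $\beta\in U$ for which $d\beta$ and $dx\beta$ are both negative. Now apply Proposition \ref{p:length}.

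(2) Let $x_0$ be a shortest element of $\C$. It suffices to show that its centralizer in $W$ is contained in $W_K$. Suppose that $dk$ centralizes $x_0$, where $d\in W^K$ and $k\in W_K$. By (1),
$$l(x_0)=2l(d)+l(kx_0k^{-1})\ge2l(d)+l(x_0),$$
so $d=1$.

(3) Let $y=dxd^{-1}$, and suppose that $l(sys)=l(y)$. By (1), $sd\notin W^K$. So $sd=dt$ with $t\in K$, and $sys=d(txt)d^{-1}$. By (1) again, $l(txt)=l(x)$. Corollary \ref{c:invrigid} gives $txt=x$, and thus $sys=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:suf} shows that the map $\C\mapsto\K$ takes values in the rigid classes, and it gives the bijection $W^K\times\C\to\K$ and the length formula. By that formula, the shortest elements of $\K$ lie in $\C$. So $\K$ determines $\C$. Every rigid class contains an involution class by Lemma \ref{l:min}, and this class is separated by Proposition \ref{p:nec}. Hence the map is a bijection.

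If $\K$ is quasiparabolic, then so is its $W_K$-orbit $\C$. By Proposition \ref{p:suf}, the $W$-set $\K$ with the height $l/2$ is induced from $\C$ as in Theorem \ref{t:ind}. That theorem gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:affine}]
If $\theta^2=1$, classes of twisted involutions are rigid by Corollary \ref{c:invrigid}. Conversely, let $\K$ be rigid and let $x$ lie in the corresponding class $\C$. It is enough to show that $K=S$, since then $\K=\C$.

Suppose that $s\notin K$, and put $\eta=\alpha_s+x\alpha_s$. By \eqref{e:sep}, $B(\eta,\eta)\le0$. The form $B$ is positive semidefinite, so $\eta$ lies in its radical. Then so does
$$x\eta-\eta=x^2\alpha_s-\alpha_s=\alpha_{\theta^2(s)}-\alpha_s.$$
But $B(\alpha_s,\alpha_{\theta^2(s)}-\alpha_s)\le-1$, a contradiction.
\end{proof}

\section{The bar operator}\label{s:bar}

Let $\K\subset W\theta$ be quasiparabolic. It is rigid, so it corresponds to a separated involution class $\C$, which is quasiparabolic for $W_K$. Let $\HH_K\subset\HH$ be the Hecke algebra of $W_K$. For $u\in\{v,-v^{-1}\}$, the module $\M_u(\C)$ is an $\HH_K$-submodule of $\M_u(\K)$.

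\begin{prop}\label{p:module}
The map $\HH\otimes_{\HH_K}\M_u(\C)\to\M_u(\K)$ given by $h\otimes m\mapsto hm$ is an isomorphism of $\HH$-modules. It sends $H_d\otimes m_x$ to $m_{dxd^{-1}}$, for $d\in W^K$ and $x\in\C$.
\end{prop}

\begin{proof}
If $d=sd'$ with $l(d')<l(d)$, then $d'\in W^K$. By Theorem \ref{t:main}, conjugation by $s$ raises the height of $d'xd'^{-1}$ by $1$. So $H_dm_x=m_{dxd^{-1}}$, by induction on $l(d)$. The elements $H_d$ with $d\in W^K$ form a basis of $\HH$ as a right $\HH_K$-module. By the bijection in Theorem \ref{t:main}, our map takes a basis to a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bar}]
The restriction of $\theta$ to $W_K$ has order at most $2$, and $\C$ is a quasiparabolic class of twisted involutions for this restriction. By Theorem \ref{t:marberg}, $\M_u(\C)$ has a bar operator. Define
$$\overline{h\otimes m}=\overline h\otimes\overline m\qquad(h\in\HH,\ m\in\M_u(\C)).$$
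This is well defined, because the bar involution of $\HH$ restricts to that of $\HH_K$. By Proposition \ref{p:module} it gives an additive map on $\M_u(\K)$ that satisfies $\overline{hm}=\overline h\,\overline m$.

Let $y=dxd^{-1}$ be $W$-minimal. Then $d=1$, since otherwise conjugation by a left descent of $d$ would shorten $y$. So $y$ is a $W_K$-minimal element of $\C$, and $\overline{m_y}=m_y$.
\end{proof}

Marberg \cite[Section 3]{Mar} showed that a bar operator on a quasiparabolic set that is bounded below yields canonical bases and $W$-graphs. We therefore obtain the following.

\begin{cor}
Let $\K$ be a quasiparabolic twisted conjugacy class, and let $u\in\{v,-v^{-1}\}$. Then $\M_u(\K)$ has a unique basis $\{c_x\}_{x\in\K}$ with $\overline{c_x}=c_x$ and $c_x\in m_x+\sum_y v^{-1}\Z[v^{-1}]\,m_y$. This basis makes $\K$ a $W$-graph.
\end{cor}

\section{Examples}\label{s:ex}

\subsection{The case $K=\varnothing$}

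Suppose that $\theta^2$ fixes no element of $S$. The only involution class is $\{\theta\}$. It is separated if and only if $m(s,\theta(s))=\infty$ for all $s\in S$. When this holds, the class of twisted identities $\{w\theta(w)^{-1}\theta\mid w\in W\}$ is quasiparabolic, and its modules are the regular representation of $\HH$. No other class in $W\theta$ is rigid.

\subsection{A simply laced family}

Let $n\ge3$ and $S=\{k_1,k_2,k_3,s_1,\dots,s_n\}$. Set
$$m(k_1,k_2)=m(k_2,k_3)=m(s_i,k_1)=m(s_i,k_3)=3,$$
and let all other pairs of generators commute. Let $\theta$ fix each $k_j$ and send $s_i$ to $s_{i+1}$, with indices modulo $n$. Then $K=\{k_1,k_2,k_3\}$ and $W_K$ is the symmetric group on four letters. There are three involution classes, and the test of Proposition \ref{p:local} gives the following values.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
class in $W_K$ & $W_K$-minimal elements $x$ & $B(\alpha_{s_i},x\alpha_{s_i})$\\
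\hline
identity & $\theta$ & $0$\\
\hline
transpositions & $k_1\theta,\ k_2\theta,\ k_3\theta$ & $-\frac12,\ 0,\ -\frac12$\\
\hline
fixed-point-free involutions & $k_1k_3\theta$ & $-1$\\
\hline
\end{tabular}
\end{center}

So the class $\K$ of $k_1k_3\theta$ is the only rigid class in $W\theta$. The fixed-point-free involutions form a quasiparabolic set by \cite[Theorem 4.6]{RV}. Hence $\K$ is quasiparabolic, and it admits a bar operator.

The stabilizer of $k_1k_3\theta$ is a dihedral subgroup of $W_K$ of order $8$, which is not parabolic. Moreover, $\K$ contains $w\theta$ with $w=s_1k_1k_3s_2$, and $\theta(w)=s_2k_1k_3s_3\ne w^{-1}$. Thus $\K$ is neither a set $W/W_J$ nor a class of twisted involutions.

\end{document}
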